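\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{{\cal M}}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Soft scalars and $E_{7(7)}$ in loop amplitudes\\[4pt]
of ${\cal N}=8$ supergravity}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the low energy theorem for one soft scalar in ${\cal N}=8$
supergravity to integrated loop amplitudes. The amplitude for emitting a
scalar of energy $\tau$ is shown to be $O(\tau)$, up to logarithms, for any
number of loops and legs. The derivation assumes the non-anomalous Ward
identities and the standard soft-collinear expansion of wide-angle
amplitudes. At one loop we find the leading term itself, independently of
these assumptions. It is $\tau\log\tau$ times an explicit sum over products
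of two tree amplitudes. This term is absent for MHV amplitudes and first
appears at six points, where we give it in closed form. Hence the power of
$\tau$ in the all-order bound is optimal, and the logarithms cannot be
dropped.
\end{abstract}

\section{Introduction}

The 70 scalars of ${\cal N}=8$ supergravity (SG) are the Nambu-Goldstone
bosons of the coset $E_{7(7)}/SU(8)$ \cite{CJ}. One therefore expects an
Adler zero \cite{Adler} when one of them becomes soft. Current conservation
alone does not guarantee this zero. One also has to control the
singularities of the current matrix element at zero momentum, in a theory
where all particles are massless and have cubic couplings.

At tree level the zero was found by Bianchi, Elvang and Freedman \cite{BEF}
and by Arkani-Hamed, Cachazo and Kaplan \cite{ACK}. Kallosh and Kugo
\cite{KK} derived it from the Noether current \cite{KS}. They showed that
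the `axial' charge, which is the residue of the pole on an external line,
vanishes at tree level. They left open the behavior of both the charge and
the amplitude in higher orders.

Kallosh, Lee and Rube \cite{KLR} examined the one-loop problem, and He and
Zhu \cite{HZ} proved that the one-loop soft limit vanishes for any number of
legs. Their estimates of the separate box integrals bound the amplitude by
$\tau\log^2\tau$, where $\tau$ is the energy of the scalar. Bossard, Hillmann
and Nicolai \cite{BHN} showed that the $E_{7(7)}$ Ward identities are free
of anomalies to all orders. This settles the ultraviolet side of the problem
and underlies the constraints on counterterms \cite{Beisert}. The infrared
side is a separate matter. For example, the $SU(8)$ selection rule of
\cite{CKRT} gives a zero once the limit is known to exist and to be an
amplitude with one leg fewer. Recently Cohen, Hager and Helset \cite{CHH}
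obtained all-order soft theorems from soft-collinear power counting, for
theories of scalar fields.

Here we address the infrared side in ${\cal N}=8$ SG. Let $\M^{(L)}_{n+1}$
be the $L$-loop amplitude for $n\geq4$ hard particles with momenta $p_i$ and
one scalar with momentum $k=\tau\hat k$, in $D=4-2\epsilon$. Our first
result is that, for every $L$ and $n$,
\be
\M^{(L)}_{n+1}=O\big(\tau\,|\log\tau|^{N}\big)
\label{main1}
\ee
for some finite $N$. The amplitude is expanded in $\epsilon$ \emph{before}
the soft limit is taken, and $N$ may depend on $L$ and on the order in
$\epsilon$. We also find that the `axial' charge vanishes at every order.
These statements rest on two assumptions, spelled out in Sec.~2, which are
the usual ones for all-order soft theorems. As in \cite{KK}, the argument
applies directly to 35 scalars, and $SU(8)$ extends it to all 70 for the
infrared finite part of the amplitude.

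Our second result does not need those assumptions. For all 70 scalars,
through order $\epsilon^0$,
\be
\M^{(1)}_{n+1}=-\frac{\kappa^2}{32\pi^2}\sum_{i=1}^n
\sigma_i\log(-\sigma_i)\,C_i+O(\tau),\qquad \sigma_i=2k\cdot p_i ,
\label{main2}
\ee
where $\kappa^2=8\pi G$ and
\be
C_i=\sum_{(A,B)}R_{i,A}\left(\frac1{P_A^2}-\frac1{P_B^2}\right)
\log\frac{P_B^2}{P_A^2}\ .
\label{Ci}
\ee
The sum runs over ordered partitions of the hard legs other than $i$ into
two sets, each with at least two legs, with total momenta $P_A$ and $P_B$.
The coefficient $R_{i,A}$ is the product of two tree amplitudes given in
(\ref{R}). A logarithm of a ratio of invariants always means the difference
of the logarithms $\log(-P^2-i0)$. Thus the double logarithms allowed by
\cite{HZ} cancel, while a single logarithm survives. To our knowledge
neither (\ref{main1}) beyond one loop nor (\ref{main2}) has been obtained
before.

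In Sec.~2 we write the emission amplitude as an insertion of the current.
Sec.~3 gives the power counting for the fields of ${\cal N}=8$ SG, and
Sec.~4 proves (\ref{main1}) by going through the possible positions of the
current. In Sec.~5 we derive (\ref{main2}) and evaluate it at six points.
Sec.~6 describes what remains open.

\section{Low energy theorem for single scalar emission at loop level}

All momenta are outgoing, $s_{ij}=2p_i\cdot p_j$, and the hard scale is set
to one. As $\tau\to0$ the $p_i$ tend to a generic real $n$-point
configuration, and the direction $\hat k$ is generic. We take the recoil of
the $p_i$ to be rational in $k$. Another smooth choice moves them by
$O(\tau)$ and changes neither result.

Of the 70 broken generators, the 35 called ${\rm Re}\,\Sigma$ in \cite{KK}
lie in the subgroup $SL(8,\mathbb R)$, which leaves the Lagrangian invariant.
Their currents contain no dual vector fields. Fix one such generator
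$\Sigma$, and let $\phi$ be the corresponding scalar. Change variables in
the functional integral by this transformation, with a parameter
$\alpha(x)\propto e^{ikx}$. To first order the action becomes
\be
S+\int\partial_\mu\alpha\,J^\mu ,\qquad
J^\mu=J^\mu_{\rm lin}+J^\mu_{\rm nonlin},\qquad
J^\mu_{\rm lin}\propto\kappa^{-1}\partial^\mu\phi .
\label{shift}
\ee
The origin of the new variables is a plane wave of $\phi$, and the linear
term drops out because $k^2=0$. The change of variables does not affect the
residues at $p_i^2=0$, since the extra terms in the external fields have
their poles at $(p_i+k)^2=0$. Up to a constant factor we therefore have
\be
\M_{n+1}=\kappa\,k_\mu\,
\langle p_1\cdots p_n|J^\mu_{\rm nonlin}(k)|0\rangle .
\label{WI}
\ee
This is the current conservation relation of \cite{KK}. Diagrams in which
$J_{\rm nonlin}$ is joined to the rest by a single line are scaleless and
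vanish. We fix the gauge after the change of variables, by conditions which
do not contain $\alpha$. Any new ghost vertices then also contain
$\partial_\mu\alpha$, and we include them in $J_{\rm nonlin}$. They occur
only on closed loops.

We call the vertex $k\cdot J_{\rm nonlin}$ the \emph{insertion}. It has three
properties that we will use. First, it contains an explicit factor of $k$.
Second, its term with $m$ legs carries $\kappa^{m-2}$, as a vertex of the
Lagrangian does. Third, apart from ghosts, its bilinear part is a linear
combination of \cite{KS,KK}
\be
k_\mu F^{\mu\nu}\Sigma A_\nu ,\qquad
\bar\chi\,\Sigma\,\gamma^\nu(k\cdot\gamma)\psi_\nu+{\rm h.c.},\qquad
k_\mu\big(h^{\mu\nu}-\tfrac12\eta^{\mu\nu}h^\rho{}_\rho\big)\partial_\nu\phi .
\label{bilinear}
\ee
In the first term $\Sigma$ is a symmetric matrix acting on the 28 vectors.

At tree level the only singularities of the matrix element in (\ref{WI}) at
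$k=0$ are the poles on external lines. With loops there are also branch
points at $\sigma_i=0$, and infrared divergences. To treat them we make two
assumptions.

\medskip\noindent
{\bf (A) Ward identities.} The dimensionally regularized theory, with local
counterterms where needed, respects the gauge symmetries and
$SL(8,\mathbb R)$. For the extension to all 70 scalars, the infrared finite
part of the S-matrix respects $SU(8)$. That no anomaly obstructs these
symmetries was shown in \cite{Marcus,BHN}.

\medskip\noindent
{\bf (B) Soft-collinear expansion.} The small $\tau$ expansion is a sum over
regions \cite{BS}. In each region a diagram consists of a hard part $H$, one
connected jet for each $p_i$, and a soft part. Hard momenta are $O(1)$, and
$H$ is Taylor expanded in all small quantities. Soft momenta are $O(\tau)$.
The momenta of jet $i$ have the form
\be
q=x\,p_i+q_\perp+y\,\bar p_i ,\qquad
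(x,q_\perp,y)\sim(1,\tau^{1/2},\tau),
\label{jetmom}
\ee
where $\bar p_i$ is a fixed null vector with $p_i\cdot\bar p_i\neq0$.
Longitudinal polarizations decouple from the sum of diagrams, so that the
lines of jet $i$ may be taken in the light-cone gauge
\be
\bar p_i^{\,\mu}A_\mu=\bar p_i^{\,\mu}\psi_\mu=\bar p_i^{\,\mu}h_{\mu\nu}=0 .
\label{lc}
\ee

\medskip
Assumption (B) is the framework in which the all-order statements of
\cite{CHH,BHS} are made. It is standard, but it is not a mathematical
theorem. The list of modes is supported by the all-order analysis of
\cite{Ma}, and the decoupling of longitudinal gravitons is treated in
\cite{ASS,BHS}. We will also allow $H$ to be disconnected, because such
regions are known to occur from three loops on \cite{GHJM}.

\section{Power counting in ${\cal N}=8$ SG}

The leading term of a region is $\tau^{\omega-b\epsilon}$, for some constant
$b$, times a Laurent series in $\epsilon$. There are finitely many regions
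at each loop order. Hence (\ref{main1}) follows if $\omega\geq1$ for all of
them.

We use the method of \cite{Sterman,ASS}. The idea that the dimension of
$\kappa$ suppresses soft and collinear loops comes from work on soft
gravitons \cite{BDN,BHS}. We need a version which covers all spins and the
insertion.

Let $\Delta=1$ for bosons and $\Delta=3/2$ for fermions. A connected subgraph
with $m$ legs and $\ell$ loops carries $\kappa^K$, where
\be
K=m-2+2\ell ,
\label{K}
\ee
whether or not it contains the insertion. A counterterm is counted with its
loop order.

\subsection{soft part}

Consider the soft part together with its propagators and all soft
integrations. Its only scale is $\tau$, so dimensional analysis gives the
exponent
\be
\omega_S=K_S+\sum_{\rm ends}\Delta .
\label{soft}
\ee
The sum is over the ends of soft lines on the jets and on $H$. Here $K_S$ is
the sum of (\ref{K}) over the connected components, and each component has
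$K\geq0$.

\subsection{jets}

Let a jet have $m$ lines entering $H$, $r$ amputated soft legs and $\ell$
internal loops. We include in the jet its external wave function, the
propagators entering $H$, and the $m-1$ integrations over their relative
momenta. By (\ref{K}) it has $K=m+r-1+2\ell$. The coefficient of $\kappa^K$
has mass dimension
\be
d=\sum_{\text{to }H}\Delta-\sum_{\rm soft}\Delta-1+K ,
\ee
where the $-1$ is the dimension of the external state.

Now boost in the $(p_i,\bar p_i)$ plane so that $p_i$ is multiplied by
$\tau^{1/2}$. All components of the jet momenta become $O(\tau^{1/2})$. No
component of a soft momentum, including $k$, is larger than this. The
vertices are covariant and (\ref{lc}) is invariant. In the new frame every
component of the jet is therefore $O(\tau^{d/2})$. Boosting back, a component
whose open indices have total boost weight $w$ is $O(\tau^{(d-w)/2})$.

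A vector index has weight $+1$, $0$ or $-1$ when it points along $p_i$, a
transverse direction or $\bar p_i$. A spinor index has weight $\pm1/2$. On a
line entering $H$ the gauge (\ref{lc}) removes vector indices of weight $+1$,
so that $\Delta-w\geq1$ for every such line. On a soft leg of spin $j$ we
have $w\leq j$. It follows that
\be
\omega_J\geq m-1+\ell-\frac12\sum_{\rm soft}(\Delta+j-1).
\label{jet}
\ee
For one soft graviton on a single line this gives $-1$, the exponent of the
eikonal factor.

\subsection{total degree}

A connected hard part is $O(1)$. Adding (\ref{soft}) and (\ref{jet}) we get
\be
\omega\geq\sum_{i=1}^n(m_i-1+\ell_i)+K_S+\sum_{\rm ends}c\ .
\label{omega}
\ee
An end on $H$ has $c=\Delta$, and an end on a jet has $c=(\Delta+1-j)/2$:
\be
\begin{array}{l|ccccc}
 & h_{\mu\nu}&\psi_\mu&A_\mu&\chi&\text{scalar}\\ \hline
c\text{ on a jet}&0&1/2&1/2&1&1\\
c\text{ on }H&1&3/2&1&3/2&1
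\end{array}
\label{table}
\ee
Every term in (\ref{omega}) is non-negative. Without an insertion, all of
them vanish only for ladders of soft gravitons between single hard lines.
This agrees with the known infrared divergences of gravity
\cite{Weinberg,ASS}.

\section{Proof of the vanishing of the soft limit}

The insertion lies in the hard part, in the soft part or in a jet. We show
that $\omega\geq1$ in each case, and then treat a disconnected $H$.

\subsection{hard case}

Since $H$ is Taylor expanded, the explicit factor of $k$ makes it $O(\tau)$.
This adds one to the non-negative right hand side of (\ref{omega}).

\subsection{soft case}

If the soft component containing the insertion has $K\geq1$, then
(\ref{omega}) gives $\omega\geq1$. Otherwise, by (\ref{K}), it is a single
line with a bilinear insertion. According to (\ref{bilinear}) its two ends
are $(A,A)$, $(\psi,\chi)$ or $(h,\phi)$. By (\ref{table}) they contribute at
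least
\be
\tfrac12+\tfrac12,\qquad \tfrac12+1,\qquad 0+1,
\ee
respectively. Again $\omega\geq1$.

It matters here that the current has no term bilinear in the graviton. For
an emitted graviton such a vertex exists and allows $\omega=0$, which is the
order of the logarithmic soft graviton theorem \cite{SS}.

\subsection{jet case}

If the jet containing the insertion has $m\geq2$ or $\ell\geq1$, then
(\ref{omega}) gives $\omega\geq1$.

There remains $m=1$, $\ell=0$. The jet is then a single chain of propagators
with momenta $p_i+O(\tau)$, one following each vertex. Each propagator is
$O(1/\tau)$ and each ordinary vertex is $O(1)$. Every vertex carries at least
one of the $r$ soft legs, except for a bilinear insertion. We claim that
\be
\omega_J\geq1-r .
\label{chain}
\ee
This is enough, because the $r$ ends contribute at least $r$ to
(\ref{soft}), and all other terms of (\ref{omega}) are non-negative.

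\subsubsection{insertion with three or more legs}

The chain has at most $r$ propagators, and the insertion is $O(\tau)$. This
gives (\ref{chain}).

\subsubsection{bilinear insertion}

Now the chain can have $r+1$ propagators, so its numerator must be shown to
be $O(\tau^2)$. In the term of order $\tau$ we keep the explicit $k$ and set
all momenta of the chain equal to $p=p_i$. In the gauge (\ref{lc}) the
numerator of an on-shell propagator is a sum over physical wave functions.
The insertion therefore stands between two physical wave functions of the
same momentum, however many soft lines are attached before or after it.

This matrix element is the tree-level `axial' charge, which vanishes
\cite{KK}. We repeat the short check. For vectors with polarizations
$e$ and $e'$, the symmetry of $\Sigma$ gives
\be
(k\cdot p\;e\cdot e'-k\cdot e\;p\cdot e')
-(k\cdot p\;e\cdot e'-k\cdot e'\;p\cdot e)=0 ,
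\ee
since $p\cdot e=p\cdot e'=0$. For fermions, $\gamma^\nu\psi_\nu=0$ reduces
the vertex to $2k^\nu\bar\chi\Sigma\psi_\nu$. This is zero because
$\bar\chi=\bar\zeta\,(p\cdot\gamma)$ for some spinor $\zeta$, while
$(p\cdot\gamma)\psi_\nu=0$. The scalar-graviton term vanishes because the
graviton is transverse and traceless. This proves (\ref{chain}).

\subsection{disconnected hard part}

Suppose that $H$ has $\nu\geq2$ components. There are $\nu-1$ additional
momentum constraints. Each removes at most one collinear integration, and so
lowers $\omega$ by at most 2.

Every component shares at least four jets with the other components.
Otherwise momentum conservation would either make three or fewer of the
$p_i$ linearly dependent, or place a partial sum of the $p_i$ in the span of
at most three others, with at least one leg left over. Neither happens for
generic momenta. A jet which meets $\nu_i\geq2$ components has
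$m_i-1\geq\nu_i/2$. Hence $\sum_i(m_i-1)\geq2\nu$, and
\be
\omega\geq2\nu-2(\nu-1)=2 .
\ee

\bigskip
All regions thus have $\omega\geq1$, and (\ref{main1}) is established under
(A) and (B) for the 35 scalars of $SL(8,\mathbb R)/SO(8)$.

The $L$-loop `axial' charge of \cite{KK} is the soft limit of a jet with
$m=1$, $r=0$ and $\ell=L$. By (\ref{jet}) this jet is $O(\tau^L)$ up to
logarithms, so the charge receives no loop corrections.

To reach the other scalars, remove the infrared divergences
\cite{Weinberg,NS} by writing
\be
\M=e^{W}\M^{\rm fin},\qquad
W=\frac{\kappa^2}{16\pi^2\epsilon}\sum_{a<b}s_{ab}\log(-s_{ab}),
\label{W}
\ee
where the sum includes the soft leg. Since $W$ is bounded as $\tau\to0$,
(\ref{main1}) holds for $\M^{\rm fin}$ at $\epsilon=0$. The scalars for which
it holds, for all choices of hard states, form an $SU(8)$ invariant
subspace. This subspace is non-zero and the {\bf 70} is irreducible, so it
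contains every scalar.

\section{The leading term at one loop}

In this section we work with on-shell amplitudes and do not use (A) or (B).
In the on-shell superspace with coordinates $\eta^A$, the term of degree $u$
describes helicity $2-u/2$. We take the soft scalar to be $\phi^{1234}$; the
others follow by relabeling. With $S=1+i(2\pi)^4\delta^4(\sum p)\M$, the
four-point tree amplitude is
\be
\M^{(0)}_4=\kappa^2\,\delta^{16}\Big(\sum_a\lambda_a\eta_a\Big)
\frac{[34]^4}{\ab{12}^4\,s_{12}s_{13}s_{23}}\ .
\label{M4}
\ee

\subsection{tree amplitudes}

For two legs $l$ and $l'$ and a number $x$, introduce the variables
\be
\eta_l=\sqrt x\,\eta_i+\sqrt{1-x}\,\xi,\qquad
\eta_{l'}=\sqrt{1-x}\,\eta_i-\sqrt x\,\xi .
\label{eta}
\ee
We denote by $[\cdots]_\xi$ the coefficient of the monomial
$\xi^1\xi^2\xi^3\xi^4$. We need three known properties of tree amplitudes.

\begin{itemize}
\item[(i)] Near the collinear point $l=xp_i$, $l'=(1-x)p_i$,
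\be
\M^{(0)}=\frac{[ll']}{\ab{ll'}}\,U+\frac{\ab{ll'}}{[ll']}\,V+\text{regular},
\label{coll}
\ee
with $U$ and $V$ regular \cite{BDPR}. The two terms come from factorization
on the two three-point superamplitudes. At the collinear point $U$ has
degree 0 in $\xi$ and $V$ has degree 8.

\item[(ii)] If a leg of helicity $h$ has small energy $E$, then
$\M^{(0)}=O(E^{1-|h|})$ \cite{ACK}. For real momenta this is uniform in the
direction of that leg. Indeed, the only poles in the direction are those of
(\ref{coll}), and the spinor ratios there have modulus one.

\item[(iii)] Under the shift $\lambda_l\to\lambda_l+z\lambda_{l'}$,
$(\tilde\lambda_{l'},\eta_{l'})\to
(\tilde\lambda_{l'},\eta_{l'})-z(\tilde\lambda_l,\eta_l)$,
the superamplitude is $O(1/z^2)$ at large $z$ \cite{ACK}.
\end{itemize}

By (i), the singular terms drop out of the coefficient $[\cdots]_\xi$ in the
collinear limit. Hence
\be
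G_i(x)=\lim_{l\to xp_i,\ l'\to(1-x)p_i}
\Big[\M^{(0)}_{n+1}\big(l,l',\{p_j\}_{j\neq i}\big)\Big]_\xi
\label{Gi}
\ee
exists and does not depend on the direction of approach. The spinors of $l$
and $l'$ tend to $\sqrt x$ and $\sqrt{1-x}$ times those of $p_i$. Reversing
the sign of either root amounts to a little group transformation combined
with $\xi\to-\xi$. So $G_i$ is a rational function of $x$. By Bose symmetry
$G_i(x)=G_i(1-x)$.

\subsection{the cut in $\sigma_i$}

Let $k$ and $p_i$ both have positive energy. We parametrize the two-particle
cut by a rotation of spinors, as in \cite{Zwiebel}:
\be
\lambda_l=\sqrt x\,\lambda_i+\sqrt{1-x}\,e^{i\theta}\lambda_k,\qquad
\lambda_{l'}=\sqrt{1-x}\,\lambda_i-\sqrt x\,e^{i\theta}\lambda_k ,
\label{rot}
\ee
with the conjugate formulas for $\tilde\lambda$. The phase space measure is
$dx\,d\theta/16\pi^2$. The invariants of the four-point amplitude are
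$\sigma_i$, $-x\sigma_i$ and $-(1-x)\sigma_i$.

In the sum over states, the delta function in (\ref{M4}) imposes (\ref{eta})
with $\xi=e^{-i\theta}\eta_k$. The factor that remains can be read off at
$\eta_i=\eta_k=0$, where only gravitons contribute. It is
\be
\kappa^2\frac{\ab{ll'}^4[ki]^4}{\sigma_i^3\,x(1-x)}
=\frac{\kappa^2\sigma_i\,e^{4i\theta}}{x(1-x)}\ .
\ee
The phase cancels when we extract four powers of $\eta_k$. Including the
symmetry factor $1/2$, we obtain
\be
{\rm Disc}_{\sigma_i}\M^{(1)}_{n+1}
=\frac{i\kappa^2\sigma_i^{1-\epsilon}}{16\pi}
\int_0^1\frac{dx}{[x(1-x)]^{1+\epsilon}}\int_0^{2\pi}\frac{d\theta}{2\pi}\,
G(x,\theta),
\label{cut}
\ee
where $G=[\M^{(0)}_{n+1}(l,l',\ldots)]_\xi$ is evaluated on (\ref{rot}). We
have omitted a constant $1+O(\epsilon)$. By (i), the regulator is needed
only at $x=0,1$. There $G$ equals the tree amplitude with the soft scalar.
The end points thus give $-(2/\epsilon)\M^{(0)}_{n+1}$ in the integral. This
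reproduces the discontinuity of (\ref{W}) and checks the sign and
normalization.

Now let $\tau\to0$. Since $\lambda_k=O(\tau^{1/2})$, we have $G\to G_i(x)$
uniformly on $\delta\leq x\leq1-\delta$ for any $\delta>0$. If a hard
propagator has a pole in this interval, the contour is deformed around it
according to the $i0$ prescription. For generic momenta these poles are
distinct and do not pinch the contour.

For $x<\delta$ the leg $l$ is soft. Its energy is of order $x+\tau$, because
$\lambda_i$ and $\lambda_k$ are linearly independent. Consider a term of $G$
in which $\eta_l$ supplies $u$ of the four factors of $\xi$, and $v$ factors
of $\eta_i$. Then $l$ has helicity $h=(4-u-v)/2$, and (\ref{eta}) provides a
factor $x^{(4-u+v)/2}\leq x^{|h|}$. By (ii) the term is bounded by a constant
times $x^{|h|}(x+\tau)^{1-|h|}$. Therefore
\be
|G(x,\theta)|\leq{\rm const}\cdot(x+\tau),\qquad G_i(x)=O(x).
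\label{end}
\ee

The range $\tau<x<\delta$ thus contributes $O(\delta)+O(\tau\log\tau)$ to the
integral. For $x<\tau$ the function $G/\tau$ is bounded, and near $x=0$ it is
smooth in $\sqrt{x/\tau}$, uniformly in $\tau$. Subtracting its value at
$x=0$ shows that this range contributes $O(\tau\log\tau)$ through order
$\epsilon^0$. The end point $x=1$ is treated in the same way. Sending first
$\tau$ and then $\delta$ to zero, we find
\be
{\rm Disc}_{\sigma_i}\M^{(1)}_{n+1}
=\frac{i\kappa^2\sigma_i}{16\pi}\,C_i+o(\tau),\qquad
C_i=\int_0^1\frac{dx}{x(1-x)}\,G_i(x).
\label{disc}
\ee

\subsection{from the cuts to the amplitude}

Through order $\epsilon^0$, a one-loop amplitude of ${\cal N}=8$ SG is a sum
of scalar boxes whose coefficients are products of tree amplitudes
\cite{BV,ACK}. The only invariants that vanish with $\tau$ are the
$\sigma_j$. The explicit box functions (collected, for example, in
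\cite{HZ}) then show that
\be
\M^{(1)}_{n+1}=a+\sum_ja_j{\sf L}_j+\sum_{j,j'}a_{jj'}{\sf L}_j{\sf L}_{j'},
\qquad {\sf L}_j=\log(-\sigma_j),
\ee
with $a_{jj'}$ symmetric. The coefficients are Laurent series in $\tau$, and
each of their terms is rational in $\hat k$. The square roots in the
four-mass boxes do not spoil this, since they are analytic at $\tau=0$.

The discontinuity in $\sigma_i$ is
\be
-2\pi i\Big(a_i+2a_{ii}\log\sigma_i+2\sum_{j\neq i}a_{ij}{\sf L}_j\Big).
\ee
The functions $1$ and $\log(\hat k\cdot p_j)$ are linearly independent over
the rational functions of $\hat k$. Comparing with (\ref{disc}) order by
order in $\tau$, we get
\be
a_{ij}=O(\tau^2),\qquad
a_i=-\frac{\kappa^2}{32\pi^2}\,\sigma_iC_i+O(\tau^2).
\ee
The same box expansion describes all channels, with $i0$ added to each
invariant, so these relations continue to incoming $p_i$. Finally, the
amplitude tends to zero \cite{HZ}, which forces the Laurent series $a$ to be
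$O(\tau)$. This proves (\ref{main2}), with $C_i$ given by the integral in
(\ref{disc}).

\subsection{evaluation of $C_i$}

We first show that $G_i=O(1/x^2)$ at large $x$. Keep $\tau$ finite. In
(\ref{rot}) a matrix $g$ acts on $(\lambda_i,\lambda_k)$, and its inverse
transpose acts on the $\tilde\lambda$'s and the $\eta$'s. At fixed $\det g$,
little group covariance makes the superamplitude a function only of the two
projective spinors $\lambda_l$ and $\lambda_{l'}$. Under the shift in (iii)
their separation is of order $1/z$, so the superamplitude has a double zero
where they coincide. In (\ref{rot}) their separation at large $x$ is of order
$1/x$. The $x$-dependent propagators $(l+P)^2$ grow as
$x\,[2p_i\cdot P+O(\tau^{1/2})]$, so their zeros stay in a bounded region as
$\tau\to0$. Hence $x^2G$ is holomorphic and bounded outside a fixed circle.
By the maximum principle the same is true of its limit $x^2G_i$.

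By (\ref{end}), $G_i/[x(1-x)]$ has no poles at $x=0,1$. Its only poles are
the simple ones at the zeros of
\be
(xp_i+P_A)^2=(1-x)P_A^2+xP_B^2 ,\qquad\text{that is,}\qquad
x_A=\frac{P_A^2}{P_A^2-P_B^2}\ ,
\ee
where $(A,B)$ is a partition as in (\ref{Ci}). Near such a pole,
factorization gives $G_i\simeq-R_{i,A}/(xp_i+P_A)^2$, with
\be
R_{i,A}=\left[\int d^8\eta_P\,\M^{(0)}(l,A,-P)\,\M^{(0)}(P,l',B)\right]_\xi .
\label{R}
\ee
Here $l=x_Ap_i$, $l'=(1-x_A)p_i$ and $P=l+P_A$, and (\ref{eta}) is taken at
$x=x_A$. A rational function which vanishes at infinity is the sum of its
pole terms. Using $x_A(1-x_A)=-P_A^2P_B^2/(P_A^2-P_B^2)^2$, we have
\be
\frac{G_i(x)}{x(1-x)}=\sum_{(A,B)}\frac{(P_A^2-P_B^2)^2}{P_A^2P_B^2}\,
\frac{R_{i,A}}{(1-x)P_A^2+xP_B^2}\ .
\label{poles}
\ee
Integration over $x$ gives (\ref{Ci}).

Both amplitudes in (\ref{R}) have at least four legs. The expression in
brackets therefore has Grassmann degree at least $16+16-8=24$. So $C_i=0$ for
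MHV amplitudes, and by parity for their conjugates. These amplitudes are
$O(\tau)$ with no logarithm.

\subsection{six points}

Take $n=5$. Let legs 1 and 2 be gravitons of negative helicity, leg 3 the
scalar $\phi^{5678}$, and legs 4 and 5 gravitons of positive helicity.

Consider $i=5$ and $A=\{1,2\}$. The first amplitude in (\ref{R}) forces $l$
to be a graviton of positive helicity. All four factors of $\xi$ then come
from $\eta_{l'}$, with coefficient $x_A^2$. From (\ref{M4}),
\be
R_{5,\{1,2\}}=x_A^2\cdot
\frac{\kappa^2\ab{12}^4[5P]^4}{s_{12}s_{15}s_{25}}\cdot
\frac{\kappa^2(1-x_A)^2\ab{P5}^4[45]^4}{s_{34}s_{35}s_{45}}
=\kappa^4\ab{12}^4[45]^4\frac{s_{12}s_{34}}{s_{15}s_{25}s_{35}s_{45}}\ ,
\ee
where we used $2P\cdot p_5=s_{34}-s_{12}$.

Supersymmetry fixes the other residues. As a function of
$\eta_1,\ldots,\eta_5$, each $R_{i,A}$ is annihilated by the five-particle
supercharges. It has degree two in each of the $SU(8)$ indices $1,\ldots,4$
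and degree three in each of $5,\ldots,8$. For five particles and one index
there is exactly one invariant of degree two and one of degree three. So
$R_{i,A}$ is proportional to the product $\Omega$ of these eight invariants.
Each invariant is permutation symmetric up to a sign and occurs four times,
so $\Omega$ is symmetric. We normalize it so that the component above is
$\ab{12}^4[45]^4$. Then
\be
R_{i,\{a,b\}}=\kappa^4\,\Omega\,\frac{s_{ab}s_{cd}}{\prod_{j\neq i}s_{ij}}\ ,
\qquad B=\{c,d\}.
\ee
As a check, the coefficient of $1/x^2$ in (\ref{poles}) at large $x$ is now
proportional to the sum of the six invariants $s_{ab}$ with $a,b\neq i$. This
sum is $p_i^2=0$, as required by $G_i=O(1/x^2)$.

The six-point NMHV amplitude is therefore
\be
\M^{(1)}_6=-\frac{\kappa^6\,\Omega}{16\pi^2}\sum_{i=1}^5
\frac{\sigma_i\log(-\sigma_i)}{\prod_{j\neq i}s_{ij}}
\sum_{ab|cd}(s_{ab}-s_{cd})\log\frac{s_{ab}}{s_{cd}}+O(\tau),
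\label{six}
\ee
where the inner sum is over the three pairings of the legs other than $i$.

The coefficient of $\tau\log\tau$ in (\ref{six}) is not zero. The ten
functions $\log s_{ab}$ are linearly independent over the rational functions,
and $\log s_{12}$ occurs only for $i=3,4,5$. Its coefficient is a combination
of $k\cdot p_3$, $k\cdot p_4$ and $k\cdot p_5$ with non-zero weights. It does
not vanish for generic $k$, since $p_3,p_4,p_5$ are linearly independent.

\section{Discussion}

The tree-level low energy theorem of \cite{KK} has two ingredients: the
`axial' charge vanishes, and the rest of the current matrix element is
regular at $k=0$. The first survives at every order. Regularity fails already
at one loop, since (\ref{WI}) and (\ref{six}) show that the matrix element
grows like $\log\tau$, with a coefficient that depends on the whole hard
process. The Adler zero persists because the singularity is only
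logarithmic. Eq.~(\ref{omega}) shows why it is no worse at higher orders. All
regions but one type lose a full power of $\tau$ by counting alone, and the
remaining type is proportional to the tree-level charge.

The logarithm has a simple origin. The soft scalar and a hard particle are
produced by the rescattering of two nearly collinear particles, which share
the hard momentum in the ratio $x:(1-x)$. In the notation of Sec.~3 this is a
jet with $m=2$, which has $\omega=1$. By (\ref{end}), soft intermediate
particles do not contribute at this order.

The two results have different status. Eqs.~(\ref{main2}), (\ref{Ci}) and
(\ref{six}) follow from unitarity and published properties of tree and
one-loop amplitudes. The bound (\ref{main1}) beyond one loop depends on (A)
and (B), and it would have to be reexamined if a region with other momentum
modes were found. We have not determined the exponent $N$ at higher orders.
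Eq.~(\ref{omega}) allows at most one collinear integration at $\omega=1$.
This suggests that $\M^{\rm fin}$ has only a single logarithm at order
$\tau$, for any number of loops, but we have not proved it.

\end{document}
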